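\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fs}{\mathfrak s}

\begin{document}

\title[Simple supercuspidal parameters by positivity]{The Langlands parameter of a simple supercuspidal representation of $\Sp_{2l}$: a proof by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adrian and Kaplan that determines the Langlands parameter of a simple supercuspidal representation of $\Sp_{2l}(F)$, for $F$ a $p$-adic field with $p$ odd. One matrix entry of one intertwining operator is, up to a sign, a power series in $q^{-s}$ with positive coefficients that do not tend to zero. The resulting pole at $s=0$ gives the whole parameter.
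\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Known results}
Let $F$ be a finite extension of $\mathbb Q_p$, with $p$ odd. Let $\pi$ be a simple supercuspidal representation of $\Sp_{2l}(F)$, in the sense of Gross and Reeder \cite{GR}. Its Langlands parameter is the sum of an explicit irreducible representation of dimension $2l$ and an explicit quadratic character. We know of four proofs.

\begin{enumerate}
\item Adrian and Kaplan \cite{AK} take the two summands, up to unramified twists, from Blondel, Henniart and Stevens \cite{BHS1}. They find the twists by computing Shimura type integrals on a metaplectic group.
\item Oi \cite{Oi} uses Arthur's endoscopic character relations and computes ordinary and twisted characters.
\item Blondel, Henniart and Stevens \cite{BHS2,BHS3}, and Tam \cite{Tam}, compute the generators of Hecke algebras of Bushnell--Kutzko covers and apply M\oe glin's reducibility criterion.
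\item The quickest route \cite[\S\S5.2--5.3]{BHS2} combines \cite{BHS1} with Lapid's theorem on root numbers \cite{La}.
\end{enumerate}

The main difficulty is to show that there is an irreducible summand of dimension $2l$. Proofs (1) and (4) import this from \cite{BHS1}, which rests on the theory of types and covers for classical groups and on Lusztig's results for finite reductive groups.

\subsection*{What is new}
The statement is known, and our contribution is the proof. Two elementary matrix computations, Lemmas \ref{even} and \ref{odd}, produce the summand of dimension $2l$ with its exact unramified twist. The other summand is then forced by the determinant. The argument works for all $l\ge1$ and all odd $p$, including $p\mid l$.

We use no result from the papers in (1)--(4). In particular, there are no covers, Hecke algebras, metaplectic groups, character identities or root number theorems. Apart from the construction of $\pi$ and facts about $\GL_n$, we need only the lifting that defines the parameter in \cite{AK}, and Shahidi's relation between his $L$-factors and intertwining operators. These inputs are stated in \S\ref{inputs}.

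The idea of detecting poles of intertwining operators by integrating matrix coefficients is due to Shahidi \cite{Sh2} and Goldberg and Shahidi \cite{GS}. They expand the residue in twisted orbital integrals. Our observation is that here no such expansion is needed, because all terms of the series have the same sign. The Gauss sum in Lemma \ref{odd} is the counterpart of those in \cite{BHS2,Tam}.

We do not treat $p=2$. For that case see the separate computation over $\mathbb Q_2$ in \cite{AK}, and \cite{HO}.

\section{The statement}

Let $\fo$ be the ring of integers of $F$, let $\fp=\varpi\fo$ be its maximal ideal, and put $k=\fo/\fp$ and $q=|k|$. Let $\psi$ be a character of $F$ that is trivial on $\fp$ but not on $\fo$. Let $\eta$ be the nontrivial quadratic character of $k^\times$, and of $\fo^\times$. Put
\[
g_\psi=q^{-1/2}\sum_{x\in k}\psi(x^2)=q^{-1/2}\sum_{x\in k^\times}\eta(x)\psi(x),\qquad\text{so that}\quad g_\psi^2=\eta(-1).
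\]

Let $n=2l$ and $J=\left(\begin{smallmatrix}&J_l\\-J_l&\end{smallmatrix}\right)$, where $J_l$ has ones on the antidiagonal and zeros elsewhere. For $x\in M_n(F)$ put $x^*=J^{-1}\,{}^tx\,J$. Explicitly, $(x^*)_{ij}=\pm x_{n+1-j,\,n+1-i}$, with the minus sign when exactly one of $i,j$ is at most $l$. Then
\[
G=\Sp_{2l}(F)=\{g:g^*g=1\}.
\]
Let $\fA\subset M_n(\fo)$ be the ring of matrices that are upper triangular modulo $\fp$, and let $\fP$ be its radical. Both are stable under $*$. Put $U=1+\fP$ and $I^+=G\cap U$.

Fix $\alpha\in\fo^\times$ and a character $\omega$ of $\{\pm1\}$. For $\underline t\in(\fo^\times)^{l+1}$, define a character of $\pm I^+$ by
\[
\chi_{\underline t}(\pm u)=\omega(\pm1)\,\psi\Big(-\sum_{i=1}^l t_iu_{i,i+1}-t_{l+1}\varpi^{-1}u_{n,1}\Big),\qquad u\in I^+.
\]
Put
\[
\chi=\chi_{(1,\dots,1,\alpha,1)},\qquad \pi=\cInd_{\pm I^+}^G\chi .
\]
This is the representation $\pi_\alpha^\omega$ of \cite{AK}. As $\varpi,\alpha,\omega$ vary, it runs through all simple supercuspidal representations of $G$. It is generic by Frobenius reciprocity, since $\chi$ agrees with a nondegenerate character of the upper unitriangular subgroup wherever both are defined.

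With $e_{ij}$ the matrix units, put
\[
b_0=-\sum_{i<l}e_{i+1,i}-\alpha e_{l+1,l}-\varpi^{-1}e_{1,n},\qquad b=b_0-b_0^*,\qquad \zeta=b^{-1}.
\]
Then $\chi(u)=\psi(\tr b_0(u-1))$ on $I^+$. The matrix $b$ is monomial. Its subdiagonal is $(-1,\dots,-1,-2\alpha,1,\dots,1)$ and its $(1,n)$ entry is $-2\varpi^{-1}$. Hence
\[
\zeta^*=-\zeta,\qquad \fP^i=\zeta^i\fA=\fA\zeta^i\ \ (i\in\mathbb Z),\qquad \zeta^n=\varpi':=\frac{(-1)^{l+1}\varpi}{4\alpha},\qquad\det\zeta=-\varpi'.
\]
So $E=F[\zeta]$ is a totally ramified extension of $F$ of degree $n$. Put
\[
\delta=\omega(-1)\,g_\psi^{-1}.
\]
Define a unitary character $\Lambda$ of $E^\times U=\zeta^{\mathbb Z}\fo^\times U$ by
\[
\Lambda(\zeta^izu)=\delta^i\,\eta(z)\,\psi(\tr b(u-1)),\qquad z\in\fo^\times,\ u\in U,
\]
and let $\sigma=\cInd_{E^\times U}^{\GL_n(F)}\Lambda$. This is a simple supercuspidal representation of $\GL_n(F)$. Let $\varphi_\sigma$ be its Langlands parameter, an irreducible representation of the Weil group $W_F$. Let $\tau=\det\varphi_\sigma$ be its central character. Since $\tau(\varpi')=\delta^{2l}=\eta(-1)^l$, the character $\tau$ is ramified and quadratic, with
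\begin{equation}\label{tau}
\tau|_{\fo^\times}=\eta,\qquad \tau(\varpi)=\eta(-\alpha).
\end{equation}

\begin{theorem}
Let $p$ be odd and $l\ge1$.
\begin{enumerate}
\item[(a)] The Langlands parameter of $\pi$ is $\varphi_\pi=\varphi_\sigma\oplus\tau$.
\item[(b)] If $p\nmid l$, then $\varphi_\sigma=\Ind_{W_E}^{W_F}\xi$, where $\xi$ is the character of $E^\times$ with
\[
\xi(1+x)=\psi(\Tr_{E/F}(x/\zeta))\ \ (x\in\fp_E),\qquad \xi|_{\fo^\times}=1,\qquad \xi(\zeta)=\delta\,\lambda_{E/F}(\psi)^{-1}.
\]
Here $\lambda_{E/F}(\psi)$ is the Langlands constant.
\item[(c)] For every tame character $\mu$ of $F^\times$,
\[
\gamma(s,\pi\times\mu,\psi)=\delta\,\mu(-\varpi')\,q^{1/2-s}\,\gamma(s,\tau\mu,\psi).
\]
This has a pole at $s=1$ if and only if $\mu=\tau$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are the main result of \cite{AK}, Theorem 1.2, together with its extension to $p\mid l$. Part (c) contains Theorem 1.1 of \cite{AK}. In \S\ref{compare} we match the notation and correct one sign in \cite{AK} for nonsquare $\alpha$.

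\section{The general results used}\label{inputs}

We use the local Langlands correspondence for $\GL_n$, the standard properties of local constants \cite[\S\S23, 29, 30]{BH1}, and the following four facts.

\medskip\noindent
\textbf{(F1) The construction} \cite[Proposition 9.3]{GR}.
Each $\cInd_{\pm I^+}^G\chi_{\underline t}$ is irreducible and supercuspidal. Two of these are isomorphic only if the inducing characters are conjugate under a diagonal element of $\Sp_{2l}(\fo)$.

Such a conjugation multiplies $t_l$ by a square. So, by Mackey theory, if an element of $G$ intertwines $\chi_{\underline t}$ with $\chi_{\underline t'}$, then $\eta(t_l)=\eta(t'_l)$.

\medskip\noindent
\textbf{(F2) The parameter} \cite[\S7, especially Proposition 7.2 and Theorem 7.3]{CKPS}.
A generic supercuspidal representation $\pi'$ of $G$ has a functorial lift to $\GL_{2l+1}(F)$. As in \cite{AK}, $\varphi_{\pi'}$ is the parameter of this lift. It is a direct sum of irreducible self-dual representations of $W_F$, and has trivial determinant. For every unitary supercuspidal representation $\sigma'$ of any $\GL_m(F)$, Shahidi's $\gamma$-factor and $L$-factor of $\pi'\times\sigma'$ are those of $\varphi_{\pi'}\otimes\varphi_{\sigma'}$.

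\medskip\noindent
\textbf{(F3) Intertwining operators.}
For such $\pi'$ and $\sigma'$, consider the representation of $\Sp_{2m+2l}(F)$ obtained from $\sigma'|\det|^s\boxtimes\pi'$ by normalized parabolic induction. Its standard intertwining integral $A(s)$ converges absolutely for $\operatorname{Re}s>0$ and continues meromorphically \cite[\S\S IV.1--2]{Wa}. If $A(s)$ has a pole at $s=0$, then so does
\[
L(s,\pi'\times\sigma')\,L(2s,\sigma',\wedge^2).
\]
See \cite[\S7, especially Corollary 7.6]{Sh1}, and also Shahidi's appendix to \cite{Sp}. Moreover $L(s,\sigma',\wedge^2)=L(s,\wedge^2\varphi_{\sigma'})$ by \cite{He}.

\medskip\noindent
\textbf{(F4) Simple supercuspidals of $\GL_n$} \cite[2.1 Lemma 2, 2.2 Lemma, 3.1 Proposition 1]{BH2}.
The representation $\sigma$ is irreducible and supercuspidal, with Swan conductor $1$. For tame $\mu$,
\begin{equation}\label{eps}
\varepsilon(s,\mu\sigma,\psi)=\mu(\det b)^{-1}\Lambda(b)^{-1}\psi(\tr b)\,q^{1/2-s}=\delta\,\mu(-\varpi')\,q^{1/2-s}.
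\end{equation}
If $p\nmid n$, every irreducible $n$-dimensional representation of $W_F$ of Swan conductor $1$ is induced from a character of Swan conductor $1$ of a totally ramified extension of degree $n$.

\section{Proof of part (a)}

Let $A(s)$ be the intertwining operator attached to $\sigma$ and $\pi$. \emph{It suffices to show that $A(s)$ has a pole at $s=0$.}

Indeed, $\varphi_\sigma$ is irreducible with determinant $\tau\ne1$. So it is not symplectic, and $L(2s,\sigma,\wedge^2)$ is regular at $0$. By (F2) and (F3), a pole of $A(s)$ at $0$ is therefore a pole of $L(s,\varphi_\pi\otimes\varphi_\sigma)$. As $\varphi_\pi$ is self-dual, it contains $\varphi_\sigma$. The complement has dimension one, and it equals $\tau^{-1}=\tau$ because $\det\varphi_\pi=1$.

\subsection{A matrix entry of $A(s)$}
Extend $*$ to $3\times3$ matrices over $M_n(F)$ by $(h_{ij})^*=(h_{ji}^*)$. Realize $\Sp_{6l}(F)$ as $H=\{h:h^*wh=w\}$, and define $\mathbf n(x,y)$, by
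\[
w=\begin{pmatrix}&&1\\&-1&\\1&&\end{pmatrix}\in H,\qquad
\mathbf n(x,y)=\begin{pmatrix}1&x^*&y\\&1&x\\&&1\end{pmatrix}.
\]
The block upper triangular subgroup $P$ has Levi factor $\{\diag(a,g,a^{*-1})\}\cong\GL_n(F)\times G$. Its unipotent radical is $N=\{\mathbf n(x,y):y+y^*=x^*x\}$. Put $\fs=\{t\in M_n(F):t^*=-t\}$ and $\fs_i=\fs\cap\fP^i$. We always write
\[
y=\tfrac12(x^*x+t),\qquad x\in M_n(F),\ t\in\fs.
\]
Then $dx\,dt$ is a Haar measure on $N$. The modulus character of $P$ is $|\det a|^{2\rho}$ with $\rho=n+\frac12$, and
\[
(A(s)f)(h)=\int_N f(w\,\mathbf n(x,y)\,h)\,dx\,dt.
\]
For invertible $y$, multiplying out and using $y+y^*=x^*x$ gives
\begin{equation}\label{bruhat}
w\,\mathbf n(x,y)=
\begin{pmatrix}y^{*-1}&-y^{-1}x^*&1\\&xy^{-1}x^*-1&-x\\&&y\end{pmatrix}
\begin{pmatrix}1&&\\xy^{*-1}&1&\\y^{-1}&y^{-1}x^*&1\end{pmatrix},
\end{equation}
and both factors lie in $H$.

Let $v\in\sigma\boxtimes\pi$ be a unit vector supported on the inducing subgroup. Its matrix coefficient is $\dot\Lambda\boxtimes\dot\chi$, where the dot denotes extension by zero. Let $\bar N_0\subset H$ be the group of block lower unitriangular matrices with all blocks in $\fA$. Let $f_s\in\Ind_P^H(\sigma|\det|^s\boxtimes\pi)$ be the function that is supported on $P\bar N_0$ and equals $v$ on $\bar N_0$. Its restriction to $H\cap\GL_{3n}(\fo)$ does not depend on $s$. So it is enough to show that
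\[
Z(s)=\langle(A(s)f_s)(1),v\rangle
\]
is unbounded as $s\to0^+$. For $s>0$, formula \eqref{bruhat} gives
\begin{gather*}
Z(s)=\int_N 1_{\fA}(y^{-1})\,1_{\fA}(xy^{*-1})\,|\det y|^{-s-\rho}\,\Phi(x,y)\,dx\,dt,\\
\text{where}\quad\Phi(x,y)=\dot\Lambda(y^{*-1})\,\dot\chi(xy^{-1}x^*-1).
\end{gather*}

On the support of $\Phi$ we have $y\in\zeta^{-j}\fo^\times U$ for some $j$. Then $|\det y|=q^j$, and the two indicator functions say that $j\ge0$ and $x\in\fP^{-j}$. Write $j=2m+e$ with $e\in\{0,1\}$, and substitute
\[
(x,y)\mapsto(xa^*,aya^*),\qquad a^*=\zeta^{-m}.
\]
This is conjugation by $\diag(a,1,a^{*-1})$, so it preserves $|\det y|^{-\rho}dx\,dt$. It preserves $\Phi$, because it fixes $xy^{-1}x^*$ and $\Lambda(\zeta^*\zeta)=\eta(-1)\delta^2=1$. Hence
\begin{equation}\label{series}
Z(s)=\sum_{m\ge0}q^{-2ms}\big(C_0(m)+q^{-s-\rho}\,C_1(m+1)\big),
\end{equation}
where, for $m\ge0$, $C_e(m)$ is the following integral over a compact set:
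\[
C_e(m)=\int_{x\in\fP^{-m},\ y\in\zeta^{-e}\fo^\times U}\Phi(x,y)\,dx\,dt.
\]

\subsection{All terms have the same sign}
We use the Cayley transform
\[
c(S)=(1-S)(1+S)^{-1}=2(1+S)^{-1}-1,
\]
which is its own inverse. It maps $\fs_1$ bijectively onto $I^+$. It takes cosets of $\fs_i$ to cosets of $G\cap(1+\fP^i)$, so it takes Haar measure to Haar measure. For $S\in\fs_1$ we have $c(S)\equiv1-2S\pmod{\fP^2}$ and $\tr bS=2\tr b_0S$. Therefore
\begin{equation}\label{cayley}
\chi(c(S))=\psi(-\tr bS)=\Lambda(1-S),\qquad S\in\fs_1.
\end{equation}

\begin{lemma}\label{even}
For all $m\ge0$, we have $\eta(2)\,C_0(m)\ge\vol(U)\vol(\fs_1)>0$.
\end{lemma}

\begin{proof}
Since $x^*x=y+y^*$ and $t=y-y^*$, the condition $y\in\fo^\times U$ means that $x^*x\in\fo^\times U$ and $t\in\fs_1$. Fix $x$ with $x^*x\in zU$, where $z\in\fo^\times$. We integrate over $t$.

As $U$ is a pro-$p$ group and $p$ is odd, $z^{-1}x^*x$ has a unique square root $r\in U$. By uniqueness $r^*=r$. Since $b^*=-b$, it follows that $\tr b(r-1)=0$, so $\Lambda(r)=1$. Put $h=xr^{-1}$, so that $h^*h=z$. The substitution $t=z\,rSr$ is a measure-preserving automorphism of $\fs_1$, and it gives
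\[
y=\tfrac z2\,r(1+S)r,\qquad y^*=\tfrac z2\,r(1-S)r,\qquad xy^{-1}x^*-1=h\,c(S)\,h^{-1}.
\]
By \eqref{cayley}, with $u=c(S)$,
\begin{equation}\label{inner}
\int_{\fs_1}\Phi\,dt=\eta(2z)\int_{I^+}\chi(u)^{-1}\,\dot\chi(huh^{-1})\,du .
\end{equation}
The last integrand is a character of the compact group $I^+\cap h^{-1}(\pm I^+)h$, extended by zero. So its integral is positive if $h$ intertwines $\chi$, and is zero otherwise.

Suppose that $h$ intertwines $\chi$. Write $h=gd$, with $d=\diag(z1_l,1_l)$ and $g\in G$. Then $g$ intertwines $\chi$ with the character $u\mapsto\chi(d^{-1}ud)$, which is $\chi_{(1,\dots,1,\alpha/z,z)}$. By (F1), $\eta(z)=1$.

Thus \eqref{inner} is always $\eta(2)$ times a nonnegative number. For $x\in U$ we may take $z=1$. Then $h\in I^+$, and \eqref{inner} equals $\eta(2)\vol(\fs_1)$. Integrating over $x$ proves the lemma.
\end{proof}

\begin{lemma}\label{odd}
For all $m\ge0$, we have $\eta(2)\,C_1(m)>0$.
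\end{lemma}

\begin{proof}
The condition $y\in\zeta^{-1}\fo^\times U=\fo^\times b+\fA$ means that $x^*x\in\fA$ and $t\in\fo^\times b+\fs_0$. This time fix $t\in z^{-1}b+\fs_0$, where $z\in\fo^\times$, and integrate over $x$. Note that $t^{-1}\in z\zeta+\fP^2$.

\emph{The integrand.} Write $t=z^{-1}b\cdot z\zeta t$, with $z\zeta t\in U$. Elements of $\fs$ have trace zero, so
\[
\Lambda(t)=\eta(z)\,\delta^{-1}\psi(\tr(zt-b))=\eta(z)\,\delta^{-1}.
\]
From $y^*=-\frac12t\,(1-t^{-1}x^*x)$ we get
\[
\Lambda(y^{*-1})=\eta(-2z)\,\delta\,\psi(z\tr x^*x).
\]
Put $S=xt^{-1}x^*\in\fs$. Then $\det(1+S)=\det(1+t^{-1}x^*x)$ is a unit, and the identity $(1+S)x=2xt^{-1}y$ gives
\[
xy^{-1}x^*-1=-c(S).
\]
This element is not in $I^+$, because $1+c(S)=2(1+S)^{-1}$ has unit determinant. It is in $-I^+$ exactly when $S\in\fP$. By \eqref{cayley} and $\omega(-1)\delta=g_\psi^{-1}$, the integral over $x$ is therefore
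\begin{equation}\label{gaussian}
\eta(-2z)\,g_\psi^{-1}\int_\Omega\psi(Q(x))\,dx,
\end{equation}
where
\[
Q(x)=\tr\big(x^*(zx-bxt^{-1})\big),\qquad
\Omega=\{x\in\fP^{-m}:x^*x\in\fA,\ xt^{-1}x^*\in\fP\}\supset\fA.
\]

\emph{Only $x\in\fA$ contributes.} For $i\ge1$, the set $\Omega\cap(\fP^{-i}\smallsetminus\fP^{1-i})$ is a union of cosets of $\fP^i$. Take $x$ in this set and $x'\in\fP^i$. Since $b$ and $t^{-1}$ lie in $\fs$, we have $\tr(x^*bx't^{-1})=\tr(x'^*bxt^{-1})$, and so
\[
Q(x+x')\equiv Q(x)+2z\tr\big(x'^*(x-bxb^{-1})\big)\pmod\fp .
\]
The annihilator of $\fP^i$ under $\psi\circ\tr$ is $\fP^{1-i}$. So the integral over $x+\fP^i$ vanishes unless $x\equiv bxb^{-1}\pmod{\fP^{1-i}}$.

This congruence never holds. Conjugation by $b$ permutes the coordinates of $\fA/\fP=k^n$ cyclically, so the congruence would make $\zeta^ix$ a nonzero scalar modulo $\fP$. Then $|\det x|=q^i>1$, which contradicts $x^*x\in\fA$.

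\emph{The Gauss sum.} For $x\in\fA$, let $x_i\in k$ be its diagonal entries modulo $\fp$, indexed by $i\in\mathbb Z/n$. Modulo $\fp$,
\begin{align*}
z^{-1}Q(x)&=\sum_{i\in\mathbb Z/n}x_{1-i}(x_i-x_{i-1})\\
&=-(x_1-x_0)^2+\sum_{i=1}^{l-1}(x_{i+1}-x_i)(2x_{-i}-x_i-x_{i+1}).
\end{align*}
The $n-1$ linear forms in the last line are independent. When we sum $\psi\circ Q$ over $k^n$, the square contributes $\eta(-z)g_\psi q^{1/2}$. Each of the $l-1$ products contributes $q$, and so does the remaining coordinate. Hence \eqref{gaussian} equals $\eta(2)\,q^{l+1/2}\vol(\fP)$. Integrating over $t$ proves the lemma.
\end{proof}

By \eqref{series} and the two lemmas,
\[
\eta(2)\,Z(s)\ \ge\ \frac{\vol(U)\vol(\fs_1)}{1-q^{-2s}}\qquad(s>0).
\]
So $A(s)$ has a pole at $s=0$, and part (a) is proved. \qed

\section{Proof of parts (b) and (c)}

What remains concerns only $\GL_n$. Part (b) is known \cite{AL,BH2}, and we include the short argument.

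Suppose that $p\nmid l$. By (F4), $\varphi_\sigma=\Ind_{W_K}^{W_F}\theta$, where $K/F$ is totally ramified of degree $n$ and $\theta$ has Swan conductor $1$. As $K/F$ is tame, there is a uniformizer $\zeta_K$, unique modulo $1+\fp_K$, such that
\[
\theta(1+x)=\psi(\Tr_{K/F}(x/\zeta_K)),\qquad x\in\fp_K.
\]
The group $1+\fp_K$ is $n$-divisible, so we may assume that $\zeta_K^n\in F$. Then $\Tr_{K/F}\zeta_K^{-1}=0$ and $N_{K/F}\zeta_K=-\zeta_K^n$. For tame $\mu$, inductivity and Tate's formula give
\[
\varepsilon(\tfrac12,\mu\otimes\varphi_\sigma,\psi)=\lambda_{K/F}(\psi)\,\theta(\zeta_K)\,\mu(-\zeta_K^n).
\]
Comparing with \eqref{eps} for all tame $\mu$ shows that $\zeta_K^n\in\varpi'(1+\fp)$. After multiplying $\zeta_K$ by an element of $1+\fp$, we may identify $(K,\zeta_K)$ with $(E,\zeta)$. The same comparison then gives $\theta(\zeta)=\delta\,\lambda_{E/F}(\psi)^{-1}$.

Finally, $\tau=\det\varphi_\sigma=\varkappa\cdot\theta|_{F^\times}$, where $\varkappa=\det\Ind_{W_E}^{W_F}1$. Now $\varkappa$ is the quadratic character attached to the discriminant of $X^n-\varpi'$, whose valuation $n-1$ is odd. So $\varkappa|_{\fo^\times}=\eta$, and $\theta|_{\fo^\times}=1$. Thus $\theta=\xi$, which proves (b).

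The formula in (c) follows from (a), (F2) and \eqref{eps}. Tate's factor $\gamma(s,\tau\mu,\psi)$ has a pole at $s=1$ exactly when $\tau\mu=1$, that is, when $\mu=\tau$. \qed

\section{Comparison with the formulas of Adrian and Kaplan}\label{compare}

The formulas of \cite{AK} use $\psi_\alpha(x)=\psi(\alpha x)$, the Weil index $\gamma(\psi_\alpha)$, and the Weil factor $\gamma_{\psi_\alpha}(a)=\gamma(\psi_{\alpha a})/\gamma(\psi_\alpha)$. Replacing $\psi$ by $\psi_\alpha$ does not move the poles in (c). For $a\in\fo^\times$ one has
\[
\gamma(\psi_a)=\gamma(s,\tau,\psi_a)=\eta(a)g_\psi,\qquad \gamma(\psi_{a\varpi})=1,\qquad \lambda_{E/F}(\psi_a)=\eta(a)\lambda_{E/F}(\psi),
\]
where the last identity assumes $p\nmid l$.

\emph{The character $\xi_\alpha^\omega$ of \cite{AK} is our $\xi$.} Both are trivial on $1+\fp_E^2$ and send $1+a\zeta$ to $\psi(na)$ for $a\in\fo$. On $k^\times$, the character $\xi_\alpha^\omega$ is $\eta\varkappa^{-1}=1$. Lastly,
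\[
\xi_\alpha^\omega(\zeta)=\frac{\omega(-1)}{\gamma(\psi_\alpha)\,\gamma_{\psi_\alpha}(\varpi)\,\gamma(s,\tau,\psi_\alpha)\,\lambda_{E/F}(\psi_\alpha)}=\frac{\delta}{\lambda_{E/F}(\psi)}.
\]

\emph{The character $\tau_\alpha$ of \cite{AK}} restricts to $\gamma_{\psi_\alpha}|_{\fo^\times}=\eta$. In the arXiv version, its value at $\varpi$ is given as
\[
\gamma_{\psi_\alpha}(\varpi)^{-1}\,\frac{|G(\psi_\alpha^{-1})|}{G(\psi_\alpha^{-1})}=\eta(-1),\qquad\text{where}\quad G(\psi_\alpha^{-1})=\eta(-\alpha)\,g_\psi\,q^{1/2}.
\]
This agrees with \eqref{tau} when $\alpha$ is a square, which is the case computed in detail there.

For nonsquare $\alpha$, that expression must be read as the value at $\alpha\varpi$. The torus conjugation used in \cite{AK} to pass from $\psi$ to $\psi_\alpha$ also replaces the uniformizer $\varpi$ by $\alpha^{2l-1}\varpi$. Without this correction, $\Ind\xi_\alpha^\omega\oplus\tau_\alpha$ would have nontrivial determinant. With it, $\tau_\alpha=\tau$. Our $\tau$ and $\sigma$ agree for every $\alpha$ with those in \cite[\S3]{BHS3}, where $\beta=b/2$.

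\end{document}
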